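# The Bogdanov Map: Tangencies, Hopf Bifurcations, and Infinitely Many Invariant Circles

Claude

*Autonomous unpublished manuscript*

We prove that the Bogdanov map, a quadratic discretization of a planar vector field with at most one limit cycle, can have infinitely many attracting and infinitely many repelling invariant circles at once. This happens for a residual set of parameters in open sectors issuing from the area-preserving limit, and there are such sectors over an open and dense set of step parameters $0<k<4$. Bogdanov–Takens points of arbitrarily high period are dense in the sectors, as are maps with strange attractors. We also obtain, for weak dissipation, the Hopf stability index of an arbitrary elliptic periodic orbit, and we show that every weak Arnold tongue of the fixed point opens at the generic rate, except at countably many values of one parameter.

# 1. Introduction

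PERIODICALLY forced oscillators are often studied through an autonomous approximation in the plane, whose limit cycles stand for invariant circles of the Poincaré map. One would like to know how much such an approximation can miss. Arrowsmith *et al.* [1993] put forward a test case in which everything is explicit. They started from the vector field that Bogdanov [1976] had shown to have at most one limit cycle near its Hamiltonian limit. Discretizing it, they obtained a quadratic map with two parameters, $\varepsilon$ and $\mu$, for the dissipation and a third, $k$, for the step length. They calculated the Hopf bifurcation of its fixed point and the Arnold tongues of periods 5 and 6. Guided by computer experiments, they went on to describe a self-similar hierarchy of further Hopf bifurcations, carried by the island chains of the area-preserving limit.

Later work on maps of this kind has dealt mainly with the first level of that hierarchy. Broer *et al.* [1996] followed the single invariant circle born near a Bogdanov–Takens point, and Gelfreich & Naudot [2009] studied the width of the homoclinic zone in which it is destroyed. Gonchenko *et al.* [2005] analysed the fixed points of the generalized Hénon family, to which the Bogdanov map belongs.

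There is also a general theory of invariant circles near homoclinic tangencies. Gonchenko & Gonchenko [2004] showed that circles are born near a tangency of a saddle with Jacobian one, provided that a certain *separatrix value* is nonzero. Gonchenko *et al.* [2006] found infinitely many circles in Newhouse regions containing both contracting and expanding saddles; see also Gonchenko *et al.* [1997], Turaev [2015], and, in higher dimensions, Tomizawa [2026]. These theorems assume a tangency together with nondegeneracy conditions, which can be arranged if the map may be perturbed freely. They do not decide what happens in a prescribed polynomial family, and we know of no earlier proof that a quadratic map of the plane can have infinitely many attracting circles.

Here we prove that the Bogdanov map has infinitely many circles of each stability at parameter values arbitrarily close to every point of its Hamiltonian segment. Thus infinitely many Hopf circles can be present together, however small the step length. The proof rests on a property of this particular map: to first order in $\mu$, the separatrix value of a tangency is proportional to the speed at which $k$ unfolds it. We shall show that the area-preserving map has quadratic tangencies of nonzero speed for a dense set of $k$, and we shall then use the dissipation to turn them into circles.

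# 2. The Bogdanov Map

THE map, which we call $f$, is

$$x'=x+y',\qquad y'=y+\varepsilon y+kx(x-1)+\mu xy. \tag{1}$$

Its Jacobian determinant is $J=1+\varepsilon+\mu x$, so it is a diffeomorphism on any given bounded region when $\varepsilon$ and $\mu$ are small. Since $y_j=x_j-x_{j-1}$, its orbits are the solutions of

$$x_{j+1}-2x_j+x_{j-1}=kx_j(x_j-1)+(\varepsilon+\mu x_j)(x_j-x_{j-1}). \tag{2}$$

When $\varepsilon=\mu=0$ and $0<k<4$, the origin is a centre with multipliers $e^{\pm i\alpha}$, where $2\cos\alpha=2-k$. Putting $z=kx+1-k/2$ then gives the Hénon area-preserving map

$$z_{j+1}+z_{j-1}=z_j^2-a,\qquad a=k^2/4-1. \tag{3}$$

Its linearization $(\mathcal L\eta)_j=\eta_{j+1}+\eta_{j-1}-2z_j\eta_j$ satisfies Green's identity

$$\xi_j(\mathcal L\eta)_j-\eta_j(\mathcal L\xi)_j=W_j-W_{j-1},\qquad W_j=\xi_j\eta_{j+1}-\xi_{j+1}\eta_j. \tag{4}$$

A *periodic circle* of period $N$ is a $C^1$ closed curve that is invariant under $f^N$ and disjoint from its first $N-1$ images. In calling it attracting or repelling we always mean that it is normally hyperbolic, so that it survives small changes of the parameters. A *sector* over an interval $K$ is a nonempty open set

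$$\mathcal W=\{(\varepsilon,\mu,k):\ k\in K,\quad m_1<-\varepsilon/\mu<m_2,\quad 0<|\mu|<\mu_0\}, \tag{5}$$

and a *slice* of it is obtained by fixing $\mu$.

We also need the Bogdanov–Takens bifurcation for maps. Fix $\mu$, let $G=f^N$, and put $\chi=\det(\mathrm{Id}-DG)$ and $\Delta=\det DG$. Consider a fixed point of $G$ at which $DG$ is a Jordan block with eigenvalue 1 and eigenvector $e$. We call it a *nondegenerate Bogdanov–Takens point* if $\partial_e\chi\,\partial_e\Delta\ne0$, and if the nearby fixed points form a smooth surface in $(x,y,\varepsilon,k)$ space on which $(\chi,\Delta)$ are coordinates. The two derivatives are independent of the coordinates in the plane, because $G$ moves no point in the direction $e$ to first order. For the normal form

$$(X,Y)\mapsto(X+Y,\ Y+\nu_1+\nu_2Y+AX^2+BXY)$$

they are $-2A$ and $B-2A$. A curve of nondegenerate Hopf bifurcations issues from such a point [Broer *et al.*, 1996; Kuznetsov, 2004, Sec. 9.5]. They are supercritical if $\partial_e\chi\,\partial_e\Delta>0$ and subcritical if $\partial_e\chi\,\partial_e\Delta<0$, and we apply the same adjectives to the point.

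Our main theorem is that *every subinterval of $0<k<4$ contains an interval $K$ over which there is a sector $\mathcal W$ with the following properties, both in $\mathcal W$ and in each of its slices:*

(a) *for every $N$, the parameters with a nondegenerate supercritical Bogdanov–Takens point of period greater than $N$ are dense, and so are those with a subcritical one;*

(b) *for a residual set of parameters, $f$ has simultaneously infinitely many attracting periodic circles, infinitely many repelling periodic circles, infinitely many sinks, and infinitely many sources;*

(c) *the parameters with a strange attractor are dense, and so are those with a strange repeller.*

The condition $\mu\neq0$ cannot be dropped. If the Jacobian is constant, an invariant circle forces it to be one, and then there are no attractors. The proof occupies Secs. 4 to 7, after two results on local bifurcations.

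# 3. The Hopf Bifurcation and Arnold Tongues

NEAR a periodic point whose multiplier $\lambda=e^{i\alpha}$ is a primitive $q$th root of unity, with $q\geq5$, the return map has the normal form

$$w'=\lambda w+n_{21}w^2\bar w+\cdots+n_{0\,q-1}\bar w^{q-1}+O(|w|^q). \tag{6}$$

The omitted terms are multiples of $w^{j+1}\bar w^j$, and if $\lambda$ is not a root of unity only terms of that type occur. A Hopf bifurcation is supercritical when the stability index $\mathrm{Re}(\bar\lambda n_{21})$ is negative, and subcritical when it is positive. At the origin Arrowsmith *et al.* [1993] found the value $\mu/(2k(4-k))$.

Consider any elliptic orbit of period $N$ of the area-preserving map, with multiplier $\lambda=e^{i\alpha(k)}$ and with $\lambda^3,\lambda^4\ne1$. Let $\langle x\rangle$ be the mean of $x$ on the orbit, and let $\zeta_jw+\bar\zeta_j\bar w$ be the linear part of $x_j$ in normal coordinates. We show in Appendix A.1 that *for small $\mu$ the multipliers cross the unit circle at $\varepsilon=-\mu\langle x\rangle+O(\mu^2)$, where*

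$$\mathrm{Re}(\bar\lambda n_{21})=\mu\,\mathrm{Im}(\bar\zeta_0\zeta_1)\,\frac{d\alpha}{dk}+O(\mu^2). \tag{7}$$

*Moreover, for each $N$ there are only finitely many $k$ at which an elliptic orbit of period $N$ has $d\alpha/dk=0$ or is strongly resonant.*

The Wronskian $\mathrm{Im}(\bar\zeta_0\zeta_1)$ is never zero. Hence, outside a countable set of $k$, every elliptic orbit at every level of the hierarchy has a nondegenerate Hopf bifurcation for all sufficiently small $\mu\ne0$. At the origin, the normalization $\zeta_j=\lambda^j/(2\sin\alpha)$ reproduces the value quoted above. How small $\mu$ must be depends on the orbit, so Eq.(7) alone does not give infinitely many circles at one parameter value.

The $p/q$ tongue of the origin starts at $\varepsilon=0$ and $k_{p/q}=2-2\cos(2\pi p/q)$. For $\mu\neq0$ its width is of exact order $|\varepsilon|^{(q-2)/2}$ provided that $n_{0\,q-1}\neq0$ [Arnold, 1983]. We show in Appendix A.2 that *for every $p/q$ in lowest terms with $q\geq5$, the coefficient $n_{0\,q-1}$ is nonzero at $\mu=0$, and vanishes for at most $q-2$ values of $\mu$, all algebraic.* For transcendental $\mu$, therefore, all the weak tongues open at this rate. The case $\mu=0$ is the starting point for the main theorem.

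# 4. Homoclinic Points in the Island Chains

THROUGHOUT this section and the next, $\varepsilon=\mu=0$. We call a homoclinic tangency *generic* if it is quadratic and unfolds with nonzero speed as $k$ varies. Our aim is to find generic tangencies arbitrarily near each $k_{p/q}$ with $q\geq5$. Since $f$ is now a polynomial automorphism, its stable and unstable manifolds cannot share an arc [Ushiki, 1980], so every contact between them has finite order. We call a contact of odd order, including a transverse intersection, a *crossing*.

Let $P$ be a saddle of period $q$ with positive multipliers $\gamma>1$ and $\gamma^{-1}$, and write $g=f^q$. By the theorem of Moser [1956] there are analytic canonical coordinates near $P$, depending analytically on $k$, in which $g(u,v)=(u/\Gamma,\Gamma v)$. Here $\Gamma=\Gamma(uv,k)$ and $\Gamma(0,k)=\gamma$. A passage of $n$ steps therefore satisfies

$$u_n=\delta u_0\,(1+O(n\delta)),\qquad v_0=\delta v_n\,(1+O(n\delta)),\qquad \delta=\gamma^{-n}. \tag{8}$$

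These estimates hold on fixed complex neighbourhoods, so they and their consequences may be differentiated.

An orbit homoclinic to the orbit of $P$ gives an iterate $T=(U,\Phi)$ of $f$ that takes a point $(0,v^-)$ to a point $(u^+,0)$, with $u^+v^-\neq0$. Its *splitting function* is $\phi(s)=\Phi(0,v^-+s)$. At a tangency, preservation of area gives $U_v\Phi_u=-1$.

We shall make use of *double* homoclinic orbits. These start at $(0,v^-+s)$, follow $T$, take $n$ steps of $g$ to a point with $v=v^-+s'$, and follow $T$ again onto the stable manifold. By Eq.(8) they are the solutions of

$$\begin{aligned}\phi(s)&=\delta\,(v^-+s')+O(n\delta^2),\\ \phi(s')&=-\delta\,\Phi_u(0,v^-+s')\,U(0,v^-+s)+O(n\delta^2).\end{aligned} \tag{9}$$

Every crossing has transverse double orbits. If it is itself transverse, this follows from the implicit function theorem. Otherwise $\phi(s)=cs^m+\cdots$ with $m\geq3$ odd. Scaling $(s,s')=\delta^{1/m}(\sigma,\sigma')$ then gives the limiting equations $c\sigma^m=v^-$ and $c\sigma'^m=-\Phi_uu^+$, which have a nondegenerate real solution.

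Now take $k$ near $k_{p/q}$. In action-angle variables the Birkhoff normal form at the origin is, after a shift of the angle,

$$\begin{aligned}\theta'&=\theta+\Omega(I,k)+O(I^{(q-2)/2}),\\ I'&=I+c(k)\,I^{q/2}\sin q\theta+O(I^{(q+1)/2}),\end{aligned}$$

where $\Omega=\alpha(k)+\beta(k)I+\cdots$ is polynomial in $I$. Appendix A.2 shows that both $c$ and $\beta$ are nonzero at $k_{p/q}$. For $k$ in a small open interval $E$ on one side of $k_{p/q}$, the equation $\Omega=2\pi p/q$ thus has a small positive root $I_0$. Put $h=I_0^{q/4}$ and $I=I_0+h\tilde I$. Because $q>4$, we obtain

$$\theta'=\theta+2\pi p/q+h(\beta\tilde I+o(1)),\qquad \tilde I'=\tilde I+h(c\sin q\theta+o(1)) \tag{10}$$

as $k\to k_{p/q}$, together with derivatives, for bounded $\tilde I$.

Thus $g=f^q$ approximates a small time step of a pendulum with $q$ cells. It has $q$ saddles, which form one orbit of $f$, and compact pieces of their invariant manifolds converge in $C^1$ to the separatrices [Fontich & Simó, 1990]. Let the upper separatrix run from $P$ to the next saddle $P'=f^l(P)$, where $l\not\equiv0\pmod q$. Over the middle of the cell, the upper branches of $W^u(P)$ and $W^s(P')$ are analytic graphs over $\theta$.

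These graphs cross, by Poincaré's classical argument. Join $P$ to $P'$ along the two branches, jumping from one to the other at constant $\theta$. This path and its next $q-1$ images under $f$ form a closed curve. Applying $g$ changes the area enclosed by $q$ times the signed area between the graphs over one step of $g$. That signed area must vanish, and the graphs do not coincide, so they cross. The same holds for the lower branches. Passing to double orbits, we see that for every $k\in E$ both unstable branches of $P$ carry transverse homoclinic points.

We next show that *for some $k_*\in E$ there is a tangency of even order which is a limit of crossings at nearby values of $k$.* Fix a closed interval $\Theta$ of angles in the middle of the cell. For a crossing $Z_1$ of the upper graphs over $\Theta$, let $\ell^u$ and $\ell^s$ be the arcs of the two graphs from $Z_1$ to $g(Z_1)$.

At any one value $k_1\in E$ there is a transverse double orbit, which runs from $P$ to $f^{2l}(P)$ along upper branches. It has a point $Z_2$ on $\ell^u$, and $f^N(Z_2)$ lies on $\ell^s$ for some integer $N\equiv-l\pmod q$. Keep this $N$ fixed. Let $S$ be the set of $k\in E$ for which there is a crossing $Z_1$ such that $f^N(\ell^u)$ crosses $\ell^s$.

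The two arcs cannot meet at an endpoint of either, since $N\not\equiv0\pmod q$ and like manifolds of different saddles are disjoint. Crossings persist under perturbation, and if $Z_1$ leaves $\Theta$ we may replace it by $g^{\pm1}(Z_1)$. Hence $S$ is open, and it contains $k_1$. On the other hand, as $k\to k_{p/q}$ the arcs shrink to a point, while $f^N$ tends to a nontrivial rotation by Eq.(10). So $S$ omits all $k$ close enough to $k_{p/q}$.

It follows that $S$ has a boundary point $k_*\in E$, which is not in $S$. Let $k\to k_*$ within $S$, and take limits of $Z_1$ and $Z_2$ along a subsequence. If both limits were crossings, $k_*$ would belong to $S$. One of them is therefore the required tangency.

# 5. Generic Tangencies in the Area-Preserving Map

THE tangency just found might have high order, and might unfold with zero speed. Takens [1992] showed how to pass from such a tangency in an analytic family to a generic secondary one, and Dujardin [2023] treated holomorphic families. Both impose a condition on the multipliers that fails when area is preserved. We follow their plan with different estimates, dealing first with the speed and then with the order.

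Write $t=k-k_*$, and let $\phi(s,t)$ be the splitting function. Reversing the signs of $u$ and $v$ if necessary, we may suppose that $\phi(s,0)\geq0$ on a small interval $|s|\le s_0$, with a zero only at $s=0$. There are arbitrarily small $t_1$ for which $\min_s\phi(s,t_1)<0$.

Choose a transverse homoclinic point on the branch $v<0$ of the local unstable manifold, and pull back the stable arc through it by $g^n$. By Eq.(8), near $(u^+,0)$ the result is a graph whose height is $\gamma(t)^{-n}$ times an analytic function converging to a negative limit. Evaluate this height at $u=U(0,v^-+s)$ and call it $w_n(s,t)$. Then

$$w_n<0,\qquad |\nabla w_n|\le Cn|w_n|,$$

and $w_n$ is exponentially small in $n$. The splitting function for the new stable arc is $\phi-w_n$. For large $n$ its minimum over $s$ is positive at $t=0$ and negative at $t=t_1$. The minimum therefore vanishes in between, at an interior value of $s$, and we have a tangency of even order.

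At this tangency $\phi=w_n$ and $|\phi_s|\le Cn|w_n|$. The gradient inequality of Łojasiewicz [1965] states that $|\nabla\phi|\geq C^{-1}|\phi|^\vartheta$ near $(0,0)$, for some $\vartheta<1$. Hence

$$|\phi_t-\partial_tw_n|\ \geq\ C^{-1}|w_n|^\vartheta-2Cn|w_n|\ >\ 0$$

for large $n$, and the new tangency has nonzero speed.

Its global map consists of $T$, then $g^n$, then the fixed map along the transverse homoclinic orbit. The middle factor contracts the stable arc by $O(\gamma^{-n})$. The new $U_v$ is therefore $O(\gamma^{-n})$, while the new $u^+$ and $v^-$ have nonzero limits. Fixing a large $n$, we may assume that

$$v^-U_v/u^+\ne1. \tag{11}$$

We now start afresh from this tangency, placing it at $s=t=0$. If it is quadratic we have finished, so suppose that its order $m$ is even and at least 4. Since $\phi_t\neq0$, we may write $\phi=\omega(s,t)\,(t+\psi(s))$, with $\omega\ne0$ and $\psi(s)=cs^m+\cdots$. Reversing $t$ if necessary makes $c>0$.

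Take $\delta=\gamma(0)^{-n}$ and $t=\delta\tau$, with $\tau$ bounded. After division by $\omega$, Eq.(9) becomes

$$\begin{aligned}\delta\tau+\psi(s)&=\delta E_1(s)F_1(s')+O(n\delta^2),\\ \delta\tau+\psi(s')&=\delta E_2(s')F_2(s)+O(n\delta^2),\end{aligned} \tag{12}$$

where, with everything evaluated at $t=0$,

$$E_1=\frac1{\omega(s)},\qquad F_1=v^-+s',\qquad E_2=-\frac{\Phi_u(0,v^-+s')}{\omega(s')},\qquad F_2=U(0,v^-+s).$$

The numbers $E_i(0)$, $F_i(0)$ and $F_i'(0)$ are all nonzero. If $\tau_i=E_i(0)F_i(0)$, then $\tau_1/\tau_2=v^-U_v/u^+$, so $\tau_1\neq\tau_2$ by Eq.(11). The two equations have the same form, and we may suppose that $\tau_1<\tau_2$.

Put $r=\delta^{1/m}$ and $s'=r\sigma$. The second equation reads

$$c\sigma^m=E_2(0)F_2(s)-\tau+O(r).$$

On a fixed neighbourhood of $(s,\tau)=(0,\tau_1)$ it has a positive analytic solution $\sigma(s,\tau)$, with bounded derivatives and with $\sigma_s$ bounded away from zero. Substituting in the first equation leaves a splitting function for the double orbit,

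$$\Psi(s,\tau)=\delta\tau+\psi(s)-\delta E_1(s)F_1(r\sigma)+O(n\delta^2). \tag{13}$$

For large $n$ the minimum of $\Psi$ over $s$ is attained at an interior critical point. There $\psi'(s)=O(\delta)$, so $s\to0$ and $\psi(s)=o(\delta)$. The minimum is thus $\delta(\tau-\tau_1+o(1))$, and it vanishes at some $\tau$ near $\tau_1$. This gives a tangency, and its speed is nonzero because $\Psi_\tau=\delta(1+o(1))$.

Suppose that $\Psi_{ss}$ also vanished there, for arbitrarily large $n$. We would have $\psi''(s)=O(\delta)$, whence $s=O(\delta^{1/(m-2)})=o(r)$ and $\psi'(s)=o(\delta r)$. The equation $\Psi_s=0$ would become

$$E_1'(s)F_1(r\sigma)+rE_1(s)F_1'(r\sigma)\,\sigma_s=o(r).$$

If $E_1'(0)\ne0$, the left side is bounded away from zero. If $E_1'(0)=0$, its first term is $o(r)$ and its second is of exact order $r$. Either way we have a contradiction, so the tangency is quadratic.

The interval $E$ can be taken arbitrarily short, and the $k_{p/q}$ are dense. We have shown that *the area-preserving Bogdanov map has a generic homoclinic tangency for a dense set of $k$ in $0<k<4$.*

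# 6. Persistent Tangencies and Neutral Saddles

TWO known results allow us to add dissipation. The first is the rescaling lemma [Mora & Romero, 1997; Gonchenko & Gonchenko, 2004; Gonchenko *et al.*, 2008]. Consider a *neutral* saddle, one whose multipliers satisfy $\gamma_s\gamma_u=1$, with a quadratic homoclinic tangency that unfolds with nonzero speed. There are coordinates $(u,v)$, with the local manifolds as axes, in which the following holds. Define $g$ and $T=(U,\Phi)$ as before, and put $b=U_v$ and $d=\Phi_{vv}/2$ at the tangency. Label points in the domain of the return map $G_n=T\circ g^n$ by $(u_0,v_n)$, and set

$$u_0=\hat u-\frac bd\,\gamma_u^{-n}X,\qquad v_n=\hat v-\frac1d\,\gamma_u^{-n}Y, \tag{14}$$

for suitable centres $(\hat u,\hat v)\to(u^+,v^-)$. After a change of parameters, $G_n$ converges to

$$(X,Y)\mapsto(Y,\ M_1-M_2X-Y^2). \tag{15}$$

The convergence is on bounded sets, with any prescribed number of derivatives in the variables and parameters, and the original parameters tend to those of the tangency. In an area-preserving family $M_2=1$, and $M_1$ ranges over any given bounded interval. If $\gamma_s\gamma_u$ is a second independent parameter, then $M_2$ also ranges over a neighbourhood of 1.

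The second result is due to Duarte [2000; 2008]; see also Gorodetski [2012]. For $M_2=1$ and some $M_1$, the map in Eq.(15) has a hyperbolic basic set, and two compact families of arcs in its stable and unstable manifolds, with the following properties. Every tangency between the families is quadratic and has nonzero speed in $M_1$. On the curve of tangencies, the families cut out linked Cantor sets whose left and right thicknesses satisfy the gap lemma of Moreira [1996], so that a tangency does occur.

These conditions are open among all smooth diffeomorphisms, whether or not they preserve area. Indeed, the Cantor sets vary continuously with the map [Palis & Takens, 1993], and by bounded distortion Duarte's thicknesses are determined to any accuracy by finitely many gaps and bridges.

Apply both results to one of the tangencies of Sec. 5. Inside any prescribed subinterval of $0<k<4$ we obtain a value $k_0$, a basic set $\Lambda$ of $f$, and two families of arcs. The continuations of these families have a tangency at every parameter value in a neighbourhood $\mathcal U$ of $(0,0,k_0)$. We call these tangencies *admissible*. They are all quadratic, and their speed in $k$ is bounded away from zero if $\mathcal U$ is small.

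Take a nonzero vector tangent to both arcs at an admissible tangency, and let $\xi_j$ be the $x$ component of its $j$th iterate. This decays exponentially as $j\to\pm\infty$. Define

$$R=\mu\sum_{j=-\infty}^{\infty}\frac{\xi_j}{J_j}, \tag{16}$$

where $J_j$ is the Jacobian at the $j$th point of the orbit. This quantity will play the part of the separatrix value.

To see that it does not vanish, first let $\varepsilon=\mu=0$. Follow one orbit on the stable arc and one on the unstable arc as $a$ varies, both starting at the tangency, and let $\eta^+$ and $\eta^-$ be their derivatives $\partial z_j/\partial a$. These are bounded for $j\geq0$ and for $j\le0$ respectively, and $\mathcal L\eta^\pm=-1$, while $\mathcal L\xi=0$. Summing Eq.(4) over the two half-lines gives $W_0^+=\sum_{j\geq1}\xi_j$ and $W_0^-=-\sum_{j\le0}\xi_j$. Hence

$$W_0^+-W_0^-=\sum_{j=-\infty}^{\infty}\xi_j. \tag{17}$$

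The left side is the cross product of the common tangent with the relative velocity of the arcs, and it is nonzero because the speed is nonzero. By compactness we may shrink $\mathcal U$ so that $\sum\xi_j/J_j\ne0$ at every admissible tangency. In particular, $R\neq0$ whenever $\mu\neq0$.

These properties pass to any periodic orbit $Q$ in a basic set $\Lambda'\supset\Lambda$. The manifolds of $Q$ are dense in those of $\Lambda'$. Local leaves depend continuously on their base points, together with their derivatives in the variables and parameters, and $\xi_j$ decays at a uniform rate. Suppose, then, that an admissible tangency unfolds with nonzero speed along some curve of parameters. Arbitrarily nearby on that curve, $Q$ has a quadratic homoclinic tangency, of nonzero speed, with $\sum\xi_j/J_j\ne0$.

We use this first with $\varepsilon=\mu=0$ and a periodic saddle in $\Lambda$. A further small change of $k$ splits its tangency into two transverse homoclinic points $Z^\pm$. For large $n$ there are saddles $Q^\pm$ of equal period, homoclinically related to $\Lambda$, which follow $Z^\pm$ once and spend $n$ turns near the original saddle. Their traces are asymptotic to $\gamma_u^n\Phi_v(Z^\pm)$, and so have opposite signs. We label them so that $Q^-$ has negative multipliers.

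As $n\to\infty$, the difference between the sums of $x$ over $Q^+$ and over $Q^-$ tends to $\sum_j\big(x_j(Z^+)-x_j(Z^-)\big)$. Compute the terms with $j<0$ by integrating along the short unstable arc between $Z^-$ and $Z^+$, and the others along the short stable arc. With $\xi$ normalized by a unit tangent vector, the result is

$$\pm|Z^+-Z^-|\Big(\sum_j\xi_j+o(1)\Big)$$

as the two points approach the tangency, and this is nonzero. We can therefore fix $k$ and $Q^\pm$ so that the means $\langle x\rangle^+$ and $\langle x\rangle^-$ are different.

Let $\Lambda'$ be a basic set containing $\Lambda$ and $Q^\pm$. Choose a small interval $K$ about this value of $k$, and a closed interval $[m_1,m_2]$ lying strictly between the two means throughout $\bar K$. With $\mu_0$ small enough, this defines the sector $\mathcal W\subset\mathcal U$ of Eq.(5).

Write $L(Q)$ for the mean of $\log J$ on a periodic orbit $Q\subset\Lambda'$. Throughout $\mathcal W$, the numbers $L(Q^\pm)=\varepsilon+\mu\langle x\rangle^\pm+O(\mu^2)$ have opposite signs. Points of $\Lambda'$ move with uniformly bounded speed as the parameters vary, so, uniformly in $Q$,

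$$\partial_\varepsilon L(Q)=1+O(\mu),\qquad \partial_kL(Q)=O(\mu). \tag{18}$$

Now fix any point of $\mathcal W$. Take $Q$ to make $n_+$ turns near $Q^+$ and $n_-$ turns near $Q^-$, with two fixed transitions. By choosing $n_\pm$ large and in a suitable ratio, we make $L(Q)$ as small as we please. By choosing the parity of $n_-$, we make the multipliers of $Q$ negative.

By Eq.(18), $Q$ is neutral along a curve in the same slice which passes as near as we please to the given point, and on which $d\varepsilon/dk=O(\mu)$. Admissible tangencies occur at every point of this curve, and they have nonzero speed along it if $\mu_0$ is small. We transfer one of them to $Q$. The splitting and $L(Q)$ are then independent parameters, because the splitting varies along the neutral curve while $\partial_\varepsilon L\neq0$.

Thus *in every slice of $\mathcal W$ there is a dense set of parameters at which a neutral saddle with negative multipliers has a quadratic homoclinic tangency with $R\ne0$, the splitting and $\gamma_s\gamma_u$ being independent parameters.*

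# 7. Birth of the Invariant Circles

WE are now in the situation studied by Gonchenko & Gonchenko [2004]. We derive the form of their criterion that we need, since it must be expressed in terms of Eq.(16).

For the limiting map of Eq.(15), the fixed points form the surface $X=Y$, $M_1=(1+M_2)Y+Y^2$, on which

$$\chi=1+2Y+M_2,\qquad \Delta=M_2.$$

These are coordinates on the surface. At $X=Y=M_1=-1$ and $M_2=1$ the linear part is a Jordan block, with $e=(1,1)$ and $\partial_e\chi=2$. By the implicit function theorem, for large $n$ the return map $G_n$ has a nearby fixed point with a Jordan block of eigenvalue 1. There $(\chi,\Delta)$ are again coordinates on the surface of fixed points, and

$$e=(1,1)+o(1),\qquad \partial_e\chi=2+o(1). \tag{19}$$

The remaining derivative, $\partial_e\Delta$, vanishes in the limit, so we calculate it in the original coordinates. There $\log\Delta$ is the sum of $\log J$ over the periodic orbit. By Eq.(14), the vector $-d\,\gamma_u^n e$ has components $du_0=b+o(1)$ and $dv_n=1+o(1)$. Hyperbolicity bounds its size at the $j$th step of the passage near the saddle by $C(\kappa^j+\kappa^{n-j})$, for some $\kappa<1$.

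It follows that, at any fixed number of steps before or after $T$, this vector converges to the corresponding iterate of the tangent vector $(0,1)$ at $(0,v^-)$. The same bound allows us to sum the limits. Since $d\log J=\mu\,dx/J$, and $\Delta=1$ at the fixed point, we obtain

$$\partial_e\Delta=-\frac{\gamma_u^{-n}}{d}\,\big(R+o(1)\big), \tag{20}$$

where $R$ is normalized by that tangent vector.

Because $R\ne0$, Eqs.(19) and (20) show that the Bogdanov–Takens point is nondegenerate for every large $n$. Because $\gamma_u<0$, it is alternately supercritical and subcritical as $n$ increases. Its least period tends to infinity, since the orbit stays near the saddle for $n$ turns but does not stay for ever. Its parameters tend to those of the tangency. This proves (a).

Arbitrarily near a supercritical point there are parameters with a small attracting periodic circle, and near a subcritical point there are parameters with a repelling one. The circle has the same period as the point. On the two sides of the Hopf curve, the periodic point itself is a sink and a source. All four objects persist under perturbation. For each $N$, therefore, the parameters at which $f$ has all four, with periods greater than $N$, form an open and dense set, in $\mathcal W$ and in each slice. The intersection of these sets over $N$ is residual, which proves (b).

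Finally, follow the curve of tangencies of $Q$ through the neutral point. Along it, $\gamma_s\gamma_u$ passes through 1. So there are nearby points at which the saddle contracts area and $\log|\gamma_s|/\log|\gamma_u|$ is irrational. Mora & Viana [1993] proved that unfolding a quadratic tangency of such a saddle with nonzero speed produces strange attractors at a set of parameters of positive measure, arbitrarily near the tangency. Here a strange attractor has a basin with nonempty interior and a dense orbit with a positive Lyapunov exponent. On the other side of the neutral point, the same theorem applied to $f^{-1}$ gives strange repellers. This proves (c).

# 8. Conclusions

THE hierarchy of Hopf bifurcations described by Arrowsmith *et al.* [1993] is present in the Bogdanov map in a strong form. Outside countably many $k$, every elliptic orbit has a nondegenerate Hopf bifurcation for weak enough dissipation. In the sectors of Eq.(5), a topologically typical map has infinitely many circles of each stability. The self-similarity also acquires a precise meaning, since the Bogdanov–Takens singularity from which the map was derived reappears at a dense set of parameters in each sector.

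Those authors inferred from the homoclinic tangle that chaos persists as the dissipation tends to zero. Part (c) shows that actual strange attractors occur arbitrarily near every point of the Hamiltonian segment.

The mechanism that creates each circle is that of Gonchenko & Gonchenko [2004], and the persistence of the tangencies comes from Duarte [2008]. What distinguishes our result from the coexistence theorems of Gonchenko *et al.* [2006] and Turaev [2015] is that it has no genericity hypothesis and uses no perturbation outside Eq.(1). Since both $k$ and the dissipation can be arbitrarily small, it applies to arbitrarily fine discretizations of a vector field with at most one limit cycle.

We have not estimated the size of the sectors, and we do not claim that they reach the value $\mu=-0.1$ used in the original computations. Whether infinitely many circles coexist for a set of parameters of positive measure remains open.

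# A.1. Normal Form Calculation—Stability Index

THE multipliers of an elliptic orbit of period $N$ remain on the unit circle when $\sum\log J_j=0$. The derivative of this sum with respect to $\varepsilon$ is $N$ at $\varepsilon=\mu=0$, so the crossing is transverse and occurs at $\varepsilon=-\mu\langle x\rangle+O(\mu^2)$.

In normal coordinates, the logarithm of the Jacobian of $G=f^N$ is then $4\,\mathrm{Re}(\bar\lambda n_{21})|w|^2+O(|w|^3)$. This differs from $\sum\log J_j$ by a function of the form $H\circ G-H$. Such a function has no term in $|w|^2$, because $G(w)=\lambda w+O(|w|^3)$. Hence

$$4\,\mathrm{Re}(\bar\lambda n_{21})=\mu\sum_{j=1}^{N}\rho_j+O(\mu^2), \tag{21}$$

where $\rho_j$ is the coefficient of $|w|^2$ in $x_j$ for the area-preserving map. The sequence $\rho$ is periodic, and $\zeta_{j+N}=\lambda\zeta_j$.

Let a dot denote $d/da$ along the branch of periodic orbits. Expanding and differentiating Eq.(3) gives

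$$\mathcal L\zeta=0,\qquad \mathcal L\rho=2k|\zeta|^2,\qquad \mathcal L\dot z=-1,\qquad \mathcal L\dot\zeta=2\dot z\zeta.$$

Summing Eq.(4) over a period, first for $(\rho,\dot z)$ and then for $(\bar\zeta,\dot\zeta)$, we find

$$\sum\rho_j=-2k\sum\dot z_j|\zeta_j|^2=-k\,(W_N-W_0),\qquad W_j=\bar\zeta_j\dot\zeta_{j+1}-\bar\zeta_{j+1}\dot\zeta_j.$$

Now $\dot\zeta_{j+N}=\lambda(\dot\zeta_j+i\dot\alpha\zeta_j)$, so $W_N-W_0=-2\dot\alpha\,\mathrm{Im}(\bar\zeta_0\zeta_1)$. Since $k\dot\alpha=2\,d\alpha/dk$, Eq.(21) yields Eq.(7).

Every complex periodic solution of Eq.(3) satisfies $\max|z_j|\le1+\sqrt{1+|a|}$. Each branch of orbits of period $N$ therefore lies on one of finitely many irreducible algebraic curves, each of which covers the whole $a$ plane. As $a\to\infty$ we have $z_j^2=a+O(|a|^{1/2})$, so the trace is asymptotic to $\prod2z_j$ and is unbounded. The trace is thus a nonconstant algebraic function on each curve. It has finitely many critical points, and it takes the strongly resonant values finitely often.

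# A.2. Normal Form Calculation—Resonant Coefficient and Twist

LET $\varepsilon=0$ and $k=2-\lambda-\lambda^{-1}$, where $\lambda$ is a primitive $q$th root of unity and $q\geq5$. Suppose that $n_{0\,q-1}=0$. Treating $w$ and $\bar w$ as independent in Eq.(6), we see that the curve $\bar w=0$ is invariant, with dynamics $w\mapsto\lambda w$, up to an error $O(w^q)$.

Write its $x$ coordinate as $\sum c_jw^j$, scaled so that $c_1=1$. Then Eq.(2) gives, for $2\le j\le q-1$,

$$(\lambda^j+\lambda^{-j}-\lambda-\lambda^{-1})\,c_j=\sum_{i=1}^{j-1}\big(k+\mu(1-\lambda^{-i})\big)\,c_ic_{j-i}. \tag{22}$$

The factor on the left is nonzero for $2\le j\le q-2$, so these equations determine $c_2,\dots,c_{q-2}$. It vanishes for $j=q-1$. The right side for $j=q-1$, which we call $\Sigma(\lambda,\mu)$, must therefore be zero. This is a polynomial in $\mu$ of degree at most $q-2$, with coefficients in $\mathbb Q(\lambda)$.

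First take $\mu=0$ and $\lambda=e^{2\pi i/q}$. Then $k>0$, and the factor on the left of Eq.(22) is negative for $2\le j\le q-2$. By induction $(-1)^{j-1}c_j>0$; such absence of cancellation is familiar from the semistandard map [Greene & Percival, 1981]. All the terms of $\Sigma$ thus have the same sign, and $\Sigma(\lambda,0)\neq0$.

Every other primitive $q$th root of unity is a Galois conjugate of this one, and Eq.(22) has rational coefficients in $\lambda$. Hence $\Sigma(\lambda,0)\ne0$ for all of them. It follows that $n_{0\,q-1}\neq0$ at $\mu=0$, and that it can vanish only at the roots of a nonzero polynomial of degree at most $q-2$ with algebraic coefficients.

For the twist, put $\varepsilon=\mu=0$ and seek a formal solution of Eq.(2) with amplitude $A$ and frequency $\nu$. Matching terms through third order gives

$$x_j=A\cos j\nu+A^2\left(\frac12-\frac{\cos2j\nu}{2(3-k)}\right)+\cdots,\qquad 2\cos\nu-2\cos\alpha=\frac{k(5-2k)}{2(3-k)}A^2+\cdots.$$

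The twist $\beta$ therefore vanishes only at $k=5/2$, as is known [Dullin *et al.*, 2000]. Each $k_{p/q}$ is an algebraic integer, and so none of them has this value.

# References

Arnold, V. I. [1983] *Geometrical Methods in the Theory of Ordinary Differential Equations* (Springer).

Arrowsmith, D. K., Cartwright, J. H. E., Lansbury, A. N. & Place, C. M. [1993] "The Bogdanov map: Bifurcations, mode locking, and chaos in a dissipative system," *Int. J. Bifurcation and Chaos* **3**, 803–842; arXiv:chao-dyn/9402006.

Bogdanov, R. I. [1976] "Bifurcation of the limit cycle of a family of plane vector fields," *Trudy Sem. Petrovsk.* **2**, 23–35.

Broer, H., Roussarie, R. & Simó, C. [1996] "Invariant circles in the Bogdanov–Takens bifurcation for diffeomorphisms," *Ergod. Th. Dynam. Sys.* **16**, 1147–1172.

Duarte, P. [2000] "Persistent homoclinic tangencies for conservative maps near the identity," *Ergod. Th. Dynam. Sys.* **20**, 393–438.

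Duarte, P. [2008] "Elliptic isles in families of area-preserving maps," *Ergod. Th. Dynam. Sys.* **28**, 1781–1813.

Dujardin, R. [2023] "Degenerate homoclinic bifurcations in complex dimension 2," arXiv:2306.08160.

Dullin, H. R., Meiss, J. D. & Sterling, D. [2000] "Generic twistless bifurcations," *Nonlinearity* **13**, 203–224.

Fontich, E. & Simó, C. [1990] "Invariant manifolds for near identity differentiable maps and splitting of separatrices," *Ergod. Th. Dynam. Sys.* **10**, 319–346.

Gelfreich, V. & Naudot, V. [2009] "Width of the homoclinic zone in the parameter space for quadratic maps," *Experiment. Math.* **18**, 409–427.

Gonchenko, S. V. & Gonchenko, V. S. [2004] "On bifurcations of birth of closed invariant curves in the case of two-dimensional diffeomorphisms with homoclinic tangencies," *Trudy Mat. Inst. Steklova* **244**, 87–114.

Gonchenko, S. V., Shilnikov, L. P. & Turaev, D. V. [1997] "On Newhouse domains of two-dimensional diffeomorphisms which are close to a diffeomorphism with a structurally unstable heteroclinic cycle," *Proc. Steklov Inst. Math.* **216**, 70–118.

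Gonchenko, S. V., Shilnikov, L. P. & Turaev, D. V. [2008] "On dynamical properties of multidimensional diffeomorphisms from Newhouse regions: I," *Nonlinearity* **21**, 923–972.

Gonchenko, S. V., Sten'kin, O. V. & Shilnikov, L. P. [2006] "On the existence of infinitely many stable and unstable invariant tori for systems from Newhouse regions with heteroclinic tangencies," *Nelin. Dinam.* **2**, 3–25.

Gonchenko, V. S., Kuznetsov, Yu. A. & Meijer, H. G. E. [2005] "Generalized Hénon map and bifurcations of homoclinic tangencies," *SIAM J. Appl. Dyn. Syst.* **4**, 407–436.

Gorodetski, A. [2012] "On stochastic sea of the standard map," *Commun. Math. Phys.* **309**, 155–192.

Greene, J. M. & Percival, I. C. [1981] "Hamiltonian maps in the complex plane," *Physica D* **3**, 530–548.

Kuznetsov, Yu. A. [2004] *Elements of Applied Bifurcation Theory*, 3rd edition (Springer).

Łojasiewicz, S. [1965] *Ensembles semi-analytiques* (IHÉS).

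Mora, L. & Romero, N. [1997] "Persistence of homoclinic tangencies for area-preserving maps," *Ann. Fac. Sci. Toulouse* **6**, 711–725.

Mora, L. & Viana, M. [1993] "Abundance of strange attractors," *Acta Math.* **171**, 1–71.

Moreira, C. G. [1996] "Stable intersections of Cantor sets and homoclinic bifurcations," *Ann. Inst. H. Poincaré Anal. Non Linéaire* **13**, 741–781.

Moser, J. [1956] "The analytic invariants of an area-preserving mapping near a hyperbolic fixed point," *Commun. Pure Appl. Math.* **9**, 673–692.

Palis, J. & Takens, F. [1993] *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press).

Takens, F. [1992] "Abundance of generic homoclinic tangencies in real-analytic families of diffeomorphisms," *Bol. Soc. Brasil. Mat.* **22**, 191–214.

Tomizawa, S. [2026] "Infinitely many attracting periodic circles in higher dimensions," arXiv:2604.09441.

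Turaev, D. [2015] "Maps close to identity and universal maps in the Newhouse domain," *Commun. Math. Phys.* **335**, 1235–1277.

Ushiki, S. [1980] "Sur les liaisons-cols des systèmes dynamiques analytiques," *C. R. Acad. Sci. Paris* **291**, 447–449.
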